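\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathbb{M}}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Concentration by completing a square]{Concentration of matrix norms
and eigenvalues by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, from first principles and with the original
constants, of Meckes's concentration theorem for the
$\ell_p^n \to \ell_q^m$ norm of a random matrix with independent bounded
entries. Talagrand's inequality is not assumed. What we need of it comes
from a linear recursion, which is checked by completing a square. The
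argument also gives a slightly stronger form of Meckes's theorem on
eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives elementary proofs of the two main results of Meckes
\cite{Meckes}, which concern operator norms and eigenvalues of random
matrices with independent bounded entries. No concentration inequality is
taken for granted.

Below, $X = (x_{jk})$ is an $m \times n$ random matrix and $D > 0$ is a
constant. We write $\| \cdot \|_{p \to q}$ for the norm of a matrix acting
from $\ell_p^n$ to $\ell_q^m$, $p'$ for the exponent conjugate to $p$, and
$\M Y$ for an arbitrary median of a random variable $Y$. The first result
is Theorem 1 of \cite{Meckes}.

\begin{thm}[Meckes] \label{norms}
Let $1 < p \le 2 \le q < \infty$ and $r = \min\{p', q\}$. If the $x_{jk}$
are independent and each takes its values in a subset of $\C$ of diameter
at most $D$, then for every $t > 0$,
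$$\P \Bigl[ \bigl| \, \|X\|_{p \to q} - \M \|X\|_{p \to q} \bigr| \ge t
  \Bigr] \le 4 \exp \left[ -\frac14 \left( \frac{t}{D} \right)^r \right].$$
\end{thm}

The proof in \cite{Meckes} starts from Talagrand's convex hull inequality
\cite[Theorem 4.1.1]{Tal}, and compares the convex hull distance with
distances in unconditional sums of normed spaces. Most of the difficulty
lies in Talagrand's inequality. Here the entire proof uses only the
estimate $\cosh b \le e^{b^2/2}$, a short induction, and the H\"older
inequality and duality for finite sums.

\medskip

The second result concerns the eigenvalues
$\lambda_1 \ge \cdots \ge \lambda_n$ of a self-adjoint matrix.

\begin{thm} \label{eigen}
Let $X$ be $n \times n$ and self-adjoint, with independent entries on and
above the diagonal. Assume that each diagonal entry lies in an interval of
length $\sqrt2 D$, and that each entry $x_{jl}$ with $j < l$ either
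\begin{enumerate}
\item lies in a set of diameter at most $D$, or
\item equals $\omega_{jl}(\beta_{jl} + i \gamma_{jl})$, where $\omega_{jl}$
is a constant of modulus at most $1$ and $\beta_{jl}, \gamma_{jl}$ are
independent real variables, each lying in an interval of length $D$.
\end{enumerate}
Then for $1 \le k \le n$ and $t > 0$,
$$\P \bigl[ |\lambda_k(X) - \M \lambda_k(X)| \ge t \bigr]
  \le 4 \exp \left[ - \frac{t^2}{8 (\sqrt{k} + \sqrt{k-1})^2 D^2} \right],$$
and $\lambda_{n-k+1}(X)$ obeys the same bound.
\end{thm}

For $k = 1$ this is exactly the estimate of \cite[Theorem 2]{Meckes}. For
the intermediate eigenvalues, that theorem has the same exponent, but its
prefactor is $8$ and its centre is a difference of two medians. Both
statements refine results of Krivelevich and Vu \cite{KV} and of Alon,
Krivelevich, and Vu \cite{AKV}.

Several proofs of Talagrand's inequality are known. The original one is an
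induction on the number of coordinates. At each step it takes convex
combinations of points in two convex hulls, separates the resulting product
by H\"older's inequality, and optimizes the interpolation parameter with a
calculus lemma. Pollard \cite{Pollard} replaced that lemma by a concavity
lemma and Jensen's inequality. Maurey \cite{Maurey} gave a version for
convex functions based on infimum convolution; it also uses H\"older's
inequality in the induction, and a similar calculus lemma. Marton
\cite{Marton} and Dembo \cite{Dembo} use couplings and inequalities for
relative entropy. The entropy method, as presented in \cite{Ledoux}, and a
recent martingale argument on the discrete cube \cite{Gillott} give weaker
bounds.

Our Proposition \ref{main} is a functional form of Talagrand's inequality,
and we make no claim to its statement. Its shape is that of Maurey's
property $(\tau)$, and inequalities of this kind for weighted Hamming
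distances are studied in \cite{Samson, GRST}. The plan of the induction,
which compares each section with a dominant one and ends with
$\tau(2-\tau) \le 1$, is Talagrand's. The new point, as far as we know, is
the inductive step. We work directly with weights on the coordinates, and
bound the quantity of interest by a \emph{linear} combination of the same
quantities for two sections. This bound can be averaged as it stands. The
step then needs no convex hulls, no H\"older interpolation and no
optimization, and it still gives the constant $1/4$.

Section \ref{general} contains the induction and its consequence for
$\ell_r$ concentration. Section \ref{matrices} deduces Theorems \ref{norms}
and \ref{eigen}.

\section{Concentration on product spaces} \label{general}

Let $\Omega = \Omega_1 \times \cdots \times \Omega_N$ be a product of
finite sets, equipped with a product probability measure $\P$. For
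$\alpha \in [0,\infty)^N$, let $|\alpha|$ be its Euclidean norm and put
$$d_\alpha(x,y) = \sum_{i \,:\, x_i \ne y_i} \alpha_i
  \qquad (x, y \in \Omega).$$
For $f : \Omega \to \R$, define
\begin{equation} \label{star}
f^*(x) = \sup_{\alpha \in [0,\infty)^N} \ \min_{y \in \Omega}
  \bigl( f(y) + d_\alpha(x,y) - |\alpha|^2 \bigr).
\end{equation}
The choice $y = x$ shows that $f^* \le f$, so $f^*$ is finite.

\begin{prop} \label{main}
For every $f : \Omega \to \R$, we have $\E e^{f^*} \, \E e^{-f} \le 1$.
\end{prop}

\begin{proof}
Let $0 \le \tau \le 1$ and $b \ge 0$. Since
$e^{b^2} \ge \cosh^2 b \ge \cosh b$ and $2 e^{-b} \cosh b = 1 + e^{-2b}$,
\begin{equation} \label{square}
\begin{split}
\tau^2 e^{b^2} + 2(1-\tau) e^{b^2 - b}
 & \ge \tau^2 \cosh^2 b + 2(1-\tau) e^{-b} \cosh b \\
 & = 1 + (\tau \cosh b - e^{-b})^2 \ge 1.
\end{split}
\end{equation}

We use induction on $N$. If $N = 0$, then $\Omega$ is a point and
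$f^* = f$. If $N \ge 1$, write $x = (z,s)$ with $s \in \Omega_N$, and let
$f_s = f(\cdot, s)$ and $W_s = \E_z e^{-f_s(z)}$. Choose $u \in \Omega_N$
with $W_u$ maximal, and set $\tau_s = W_s / W_u \in (0,1]$.

Fix $x = (z,s)$ and $\alpha$. Let $h$ be the minimum in \eqref{star}, and
let $b = \alpha_N$. Restricting the minimum to $y_N = s$, and then to
$y_N = u$, gives
$$h + b^2 \le f_s^*(z), \qquad h + b^2 - b \le f_u^*(z).$$
Multiplying \eqref{square} by $e^h$ and taking the supremum over $\alpha$,
we get
\begin{equation} \label{linear}
e^{f^*(z,s)} \le \tau_s^2 \, e^{f_s^*(z)} + 2(1-\tau_s) \, e^{f_u^*(z)}.
\end{equation}
Average over $z$ and apply the inductive hypothesis:
$$\E_z e^{f^*(z,s)} \le \frac{\tau_s^2}{W_s} + \frac{2(1-\tau_s)}{W_u}
  = \frac{2 - \tau_s}{W_u}.$$
Now average over $s$. If $\bar\tau$ is the mean of $\tau_s$, then
$\E e^{-f} = \bar\tau W_u$, and so
$\E e^{f^*} \, \E e^{-f} \le (2 - \bar\tau) \bar\tau \le 1$.
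\end{proof}

The worst case of \eqref{square} is $\tau = e^{-b}$, where it reads
$e^{-b} + e^{b - b^2} \le 2$. This is the scalar inequality behind the
calculus lemmas of \cite{Maurey, Tal}. Having it for every $\tau$ lets us
choose the coefficients in \eqref{linear} without knowing $\alpha$ or $z$.

\begin{cor} \label{l_r}
Let $2 \le r < \infty$, $L > 0$, and $F : \Omega \to \R$. Suppose that for
each $x \in \Omega$ there is $v \in [0,\infty)^N$ with $\|v\|_{r'} \le L$
and
\begin{equation} \label{weights}
F(x) - F(y) \le d_v(x,y) \quad \text{for all } y \in \Omega.
\end{equation}
Then for all $a \in \R$ and $t > 0$,
\begin{equation} \label{levels}
\P[F \le a] \, \P[F \ge a + t]
  \le \exp \left[ -\frac14 \left( \frac{t}{L} \right)^r \right].
\end{equation}
\end{cor}

\begin{proof}
By scaling, assume $L = 1$. Let $f = 0$ on $\{F \le a\}$ and $f = t^r/2$
elsewhere. By Proposition \ref{main}, it is enough to show that
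$f^*(x) \ge t^r/4$ whenever $F(x) \ge a + t$.

Given such an $x$ and its vector $v$, put $w_i = v_i^{r'/2}$. Then
$|w| \le 1$ and $v_i = w_i^{2/r} (w_i^2)^{1 - 2/r}$. If $F(y) \le a$,
H\"older's inequality gives
$$t \le d_v(x,y) \le d_w(x,y)^{2/r} \bigl( |w|^2 \bigr)^{1 - 2/r}
  \le d_w(x,y)^{2/r}.$$
Hence $\alpha = \frac12 t^{r/2} w$ satisfies
$f(y) + d_\alpha(x,y) \ge t^r/2$ for every $y \in \Omega$. Since
$|\alpha|^2 \le t^r/4$, it follows that $f^*(x) \ge t^r/4$.
\end{proof}

\section{Norms and eigenvalues} \label{matrices}

Both theorems are proved by establishing \eqref{levels} for the function
$F$ in question. Taking $a = \M F$ and $a = \M F - t$ there bounds each of
the two tails by $2 \exp[-(t/L)^r/4]$, as required.

In proving \eqref{levels} we may assume that each independent variable
takes finitely many values. Indeed, round each variable to a finite
$\varepsilon$-net of its range. This preserves independence and the bounds
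on diameters. Norms and eigenvalues are Lipschitz in the entries, so $F$
changes by at most some $\delta = O(\varepsilon)$. The inequality for the
rounded variables, at the levels $a + \delta$ and $a + t - \delta$, yields
\eqref{levels} as $\varepsilon \to 0$.

\begin{proof}[Proof of Theorem \ref{norms}]
Let $\Omega$ be the product of the ranges of the entries. Given a matrix
$x \in \Omega$, choose $\xi \in \C^m$ and $\eta \in \C^n$ with
$\|\xi\|_{q'} = \|\eta\|_p = 1$ and
$\|x\|_{p \to q} = \Re \sum_{j,k} \xi_j x_{jk} \eta_k$. For every
$y \in \Omega$,
$$\|x\|_{p \to q} - \|y\|_{p \to q}
  \le \Re \sum_{j,k} \xi_j (x_{jk} - y_{jk}) \eta_k \le d_v(x,y),$$
where $v_{jk} = D |\xi_j| |\eta_k|$. Because $r' = \max\{p, q'\}$, we have
$\|v\|_{r'} = D \|\xi\|_{r'} \|\eta\|_{r'} \le D$. Corollary \ref{l_r}
therefore applies with $L = D$.
\end{proof}

For eigenvalues we follow \cite{Meckes} in writing
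$\lambda_k = F_k - F_{k-1}$, where $F_k = \lambda_1 + \cdots + \lambda_k$.
Building coordinate weights from eigenvectors goes back to \cite{KV, AKV}.
We use Ky Fan's maximum principle (see \cite{Bhatia}): for self-adjoint
$A$, the number $F_k(A)$ is the maximum of $\Tr(QA)$ over orthogonal
projections $Q$ of rank $k$.

\begin{proof}[Proof of Theorem \ref{eigen}]
Take as independent coordinates the diagonal entries, the entries of type
(1), and the variables $\beta_{jl}, \gamma_{jl}$ for the entries of type
(2). Identify each point of $\Omega$ with the matrix it defines. Given
$x \in \Omega$, choose a projection $Q$ of rank $k$ with
$F_k(x) = \Tr(Qx)$. For every $y \in \Omega$,
$$F_k(x) - F_k(y) \le \sum_j Q_{jj} (x_{jj} - y_{jj})
  + 2 \sum_{j < l} \Re \bigl[ Q_{lj} (x_{jl} - y_{jl}) \bigr].$$
Thus \eqref{weights} holds for $F_k$ with the following weights:
\begin{itemize}
\item $\sqrt2 D Q_{jj}$ for a diagonal entry;
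\item $2D |Q_{lj}|$ for an entry of type (1);
\item $2D |\Re(Q_{lj} \omega_{jl})|$ and $2D |\Im(Q_{lj} \omega_{jl})|$
for $\beta_{jl}$ and $\gamma_{jl}$.
\end{itemize}
Their squares sum to at most $2D^2 \sum_{j,l} |Q_{jl}|^2 = 2kD^2$. Set
$L_k = \sqrt{2k}\, D$.

For $\theta \ge 0$, the choice $\alpha = \theta v$ in \eqref{star} shows
that $(\theta F_k)^* \ge \theta F_k - \theta^2 L_k^2$. Let $X'$ be an
independent copy of $X$, and let $\Delta_k = F_k(X) - F_k(X')$. Proposition
\ref{main} gives
$$\E e^{\theta \Delta_k} \le e^{\theta^2 L_k^2},$$
and by symmetry this holds for all real $\theta$. Put $L = L_k + L_{k-1}$.
We claim that
$$\E e^{\theta (\lambda_k(X) - \lambda_k(X'))} \le e^{\theta^2 L^2}.$$
For $k = 1$ this has just been shown. For $k \ge 2$, H\"older's inequality
bounds the left side by
$$\bigl( \E e^{\theta L \Delta_k / L_k} \bigr)^{L_k / L}
  \bigl( \E e^{-\theta L \Delta_{k-1} / L_{k-1}} \bigr)^{L_{k-1} / L}
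  \le e^{\theta^2 L^2}.$$
Markov's inequality with $\theta = t / (2L^2)$ now yields
\begin{equation*}
\begin{split}
\P[\lambda_k(X) \le a] \, \P[\lambda_k(X) \ge a + t]
 & \le \P[\lambda_k(X) - \lambda_k(X') \ge t] \\
 & \le e^{-t^2 / (4L^2)}.
\end{split}
\end{equation*}
This is \eqref{levels} with $r = 2$ and
$4L^2 = 8 (\sqrt{k} + \sqrt{k-1})^2 D^2$. Applying the result to $-X$ gives
the bound for $\lambda_{n-k+1}(X)$.
\end{proof}

\end{document}
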